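\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mythm}{Theorem}
\renewcommand{\themythm}{\Alph{mythm}}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dt}{\partial_t}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\rk}{\tilde R}

\begin{document}

\title[Area decreasing maps without blow-up]{Mean curvature flow of area
decreasing maps between surfaces without blow-up analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Savas-Halilaj and Smoczyk on the mean
curvature flow of area decreasing maps between Riemann surfaces. The second
fundamental form is bounded by the maximum principle, and convergence in the
strictly area decreasing case comes from a contraction property of the flow.
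Area preserving maps are included, and the metrics need only be smooth. We also
determine the one situation in which convergence, as originally stated, fails.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ and $N$ are connected, oriented, complete Riemannian surfaces
with curvatures $\sigma_M,\sigma_N$ and area forms $\Omega_M,\Omega_N$. The
surface $M$ is compact. The surface $N$ has \emph{bounded geometry}: its
injectivity radius is positive, and its curvature is bounded together with each
covariant derivative. We call a smooth map $f:M\to N$ \emph{area decreasing},
\emph{strictly area decreasing} or \emph{area preserving} according as
$|\Jac f|\le1$, $|\Jac f|<1$ or $|\Jac f|=1$ everywhere. We call it
\emph{minimal} or \emph{totally geodesic} if its graph
$\Gamma(f)\subset M\times N$ is. Our purpose is to give a direct proof of the
main theorem of Savas-Halilaj and Smoczyk \cite{SS}, in the following form.

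\begin{mythm}\label{thma}
Assume that $\sigma:=\min\sigma_M\ge\sup\sigma_N$, and let $f:M\to N$ be area
decreasing. Then the mean curvature flow of $\Gamma(f)$ exists for all
$t\ge0$, has uniformly bounded second fundamental form $A$, and consists of the
graphs of area decreasing maps $f_t$. The initial data fall into two
categories.
\begin{enumerate}[\rm(I)]
\item $\sigma_M\equiv\sigma_N\equiv\sigma$ and $f$ is area preserving. Then
every $f_t$ is area preserving, and $f_t$ converges smoothly to a map whose
graph is minimal and Lagrangian for $\pi_M^*\Omega_M\mp\pi_N^*\Omega_N$, where
$\Jac f=\pm1$.
\item All remaining data. Then $f_t$ is strictly area decreasing for $t>0$,
and the following holds as $t\to\infty$.
\begin{enumerate}[\rm(a)]
\item If $\sigma>0$, then $f_t$ converges smoothly to a constant map.
\item If $\sigma=0$, then $A\to0$ uniformly, and $f_t$ converges smoothly to a
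totally geodesic map, unless the homotopy class of $f$ contains no such map.
This exception can occur only if $M$ is a flat torus, $N$ is non-compact and
$f$ is not null-homotopic.
\item If $\sigma<0$, then $f_t$ converges smoothly to a strictly area
decreasing minimal map.
\end{enumerate}
\end{enumerate}
\end{mythm}

\begin{remark}
Let us compare this with earlier work.
\begin{enumerate}[(i)]
\item The arXiv version of \cite{SS} states (IIb) without the exception, and
in that form it is false. We adapt an example from \cite[Section 2]{ASS}. Let
$M=\R^2/\mathbb Z^2$, and give $N=\R\times\R/\mathbb Z$ the metric
$dr^2+\eta^2d\theta^2$ with $\eta=1+e^{-r}$. It has bounded geometry and
curvature $-1/(1+e^r)$. The graphs of $f_t(x_1,x_2)=(r(t),x_1)$ move by mean
curvature if $r'=\eta e^{-r}/(1+\eta^2)$, and then $r(t)\to\infty$. Since a
limit is homotopic to $f$, the condition in (IIb) is the weakest possible one.
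All other assertions of \cite[Theorem A]{SS} are contained in
Theorem~\ref{thma}.
\item In \cite{SS}, category (II) is treated by blow-up. A Cheeger-Gromov limit
yields a complete minimal surface in $\R^4$, which is shown to be flat using
parabolicity and a theorem of Osserman. The later proof in \cite{ASS} also rests
on a Bernstein theorem. Category (I) is quoted in \cite{SS} from Wang \cite{W2}
and Smoczyk \cite{Sm1}; see also \cite{W3}. Wang's proof and its recent
extension by Lee \cite{L} rely on White's regularity theorem.
\item Convergence is deduced in \cite{SS} from Simon's theorem \cite{Si}, which
requires analytic metrics; compare \cite[Theorem A(d)]{ASS}.
\end{enumerate}
\end{remark}

None of these tools is used here, and no rescaled limit is taken. The blow-up
analysis is replaced by the next estimate, which needs no relation between
$\sigma_M$ and $\sigma_N$ and no gradient bound.

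\begin{mythm}\label{thmb}
Suppose that the graphs of area decreasing maps $f_t:M\to N$, $0\le t<T$, move
by mean curvature flow. If their mean curvature $H$ is uniformly bounded, then
so is $A$.
\end{mythm}

The proof is one application of the maximum principle to
$$\log|A|^2+|H|^2-k\log\big((1+\varphi)(1+\vartheta)\big),$$
where $\varphi,\vartheta$ are the cosines of the two K\"ahler angles and $k$ is
large. The second simplification is that the estimate which bounds $H$ in
category (II) holds for every solution of the linearized flow. It therefore
controls the distance between two flows, and this gives convergence.

\begin{remark}
The evolution equations of Section~\ref{sec3} are from \cite{W1,SS}; we derive
them again. The quotient $|H|^2/\varphi\vartheta$ is from \cite{STW,SS}, and
$|H|^2/\vartheta$ is from \cite{W3}. The closest predecessor of
Theorem~\ref{thmb} is the pointwise estimate \cite[Theorem 2]{STW} for strictly
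area decreasing Lagrangian graphs over flat tori. Weighting curvature by a
shifted gradient function goes back to Ecker and Huisken \cite{EH}, and refining
Kato's inequality by the Codazzi equation to Schoen, Simon and Yau \cite{SSY}.
The convergence argument is modeled on Hartman's for the harmonic map heat flow
\cite{Har}. Convex barriers are used as in \cite{W2,ASS}.
\end{remark}

\section{Geometry of graphical surfaces}

\subsection{Notation}
Let $\Omega_1=\pi_M^*\Omega_M$ and $\Omega_2=\pi_N^*\Omega_N$. These forms are
parallel, and the curvature tensor of $M\times N$ is
$$\rk=\sigma_M\,\Omega_1\otimes\Omega_1+\sigma_N\,\Omega_2\otimes\Omega_2 .$$
On a graph, $g$ is the induced metric and $d\mu$ its area form. The symbol
$\nabla$ denotes the induced connections, including that of the normal bundle.
The letters $C$ and $c$ stand for positive constants that do not depend on time
and may change from line to line.

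\subsection{Singular decomposition}
At a given point choose positively oriented orthonormal bases
$\{\alpha_1,\alpha_2\}$ of $T_xM$ and $\{\beta_1,\beta_2\}$ of $T_{f(x)}N$ with
$df(\alpha_1)=\tan a\,\beta_1$ and $df(\alpha_2)=\tan b\,\beta_2$, where
$|a|,|b|<\pi/2$. Then
\begin{align*}
e_1&=\cos a\,\alpha_1+\sin a\,\beta_1,& e_3&=-\sin a\,\alpha_1+\cos a\,\beta_1,\\
e_2&=\cos b\,\alpha_2+\sin b\,\beta_2,& e_4&=-\sin b\,\alpha_2+\cos b\,\beta_2
\end{align*}
is an orthonormal basis with $e_1,e_2$ tangent to the graph. We write
$A_{ij}=A(e_i,e_j)$ and $A^\alpha_{ij}=\langle A_{ij},e_\alpha\rangle$. Both
$\Omega_1$ and $\Omega_2$ vanish on $(e_1,e_3)$ and $(e_2,e_4)$, and
\begin{equation}\label{forms}
\begin{aligned}
\Omega_1(e_1,e_2)&=\Omega_2(e_3,e_4)=\cos a\cos b=:u_1,\\
\Omega_2(e_1,e_2)&=\Omega_1(e_3,e_4)=\sin a\sin b=:u_2,\\
\Omega_2(e_1,e_4)&=-\Omega_1(e_3,e_2)=\sin a\cos b,\\
\Omega_2(e_3,e_2)&=-\Omega_1(e_1,e_4)=\cos a\sin b.
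\end{aligned}
\end{equation}
For $\beta\in TN$ and $v,w\in TM$ we have
\begin{equation}\label{proj}
u_1|\beta|\le|(0\oplus\beta)^\perp|\le|\beta|,\qquad
A(v,w)=\big(0\oplus\nabla df(v,w)\big)^\perp,
\end{equation}
where $\nabla df$ is the Hessian of $f$ for the metrics of $M$ and $N$.

\subsection{The K\"ahler angles}
Their cosines are the smooth functions
$$\varphi=u_1-u_2=\cos(a+b),\qquad\vartheta=u_1+u_2=\cos(a-b).$$
Reversing the orientation of $N$ interchanges them. Since $\Jac f=u_2/u_1$, the
map $f$ is area decreasing if and only if $\varphi,\vartheta\ge0$, and strictly
so if and only if $\varphi,\vartheta>0$. We also set
\begin{equation}\label{q}
q=1-\tfrac12(\varphi^2+\vartheta^2)=\sin^2a\cos^2b+\cos^2a\sin^2b=u_1^2|df|^2 .
\end{equation}

\subsection{Standard facts about the flow}
Let $F:M\times[0,T)\to M\times N$ be the maximal solution of $\dt F=H$ starting
from $\Gamma(f)$, and put $L=\dt-\Delta$. The following facts hold for compact
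submanifolds of any manifold of bounded geometry; see \cite{Sm2} and
\cite[Section 7]{W1}.
\begin{enumerate}[(F1)]
\item The solution exists, is unique and depends smoothly on the initial data.
Moreover, $\dt g=-2\langle A,H\rangle$ and $\dt\,d\mu=-|H|^2d\mu$.
\item $L|A|^2\le-2|\nabla A|^2+C(1+|A|^4)$.
\item If $A$ is uniformly bounded on $[0,T)$, then so is each $\nabla^jA$, and
$T=\infty$.
\end{enumerate}
In particular, the area is non-increasing and
$\int_0^T\!\int|H|^2d\mu\,dt<\infty$.

We shall use one quotient rule three times. Let $\xi$ be a section of a vector
bundle with a metric connection, and let $y>0$ and $\kappa$ be functions. Then
\begin{equation}\label{quot}
L|\xi|^2\le-2|\nabla\xi|^2+\kappa|\xi|^2\quad\Longrightarrow\quad
L\frac{|\xi|^2}{y}\le\Big(\kappa-\frac{Ly}{y}\Big)\frac{|\xi|^2}{y},
\end{equation}
because the gradient terms add up to $-2y^{-1}|\nabla\xi-d\log y\otimes\xi|^2$.

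\section{A priori estimates for the Jacobians}\label{sec3}

\subsection{Evolution equations}

\begin{lemma}\label{evol}
While the flow is graphical, there are functions $E_\varphi,E_\vartheta$ with
$E_\varphi+E_\vartheta=2|A|^2$ such that
\begin{align*}
L\varphi&=E_\varphi\varphi+(1-\varphi^2)(\sigma_Mu_1-\sigma_Nu_2),\\
L\vartheta&=E_\vartheta\vartheta+(1-\vartheta^2)(\sigma_Mu_1+\sigma_Nu_2).
\end{align*}
For $\psi\in\{\varphi,\vartheta\}$ we have $E_\psi\ge\frac12|H|^2$ and
\begin{equation}\label{grad}
(1-\psi^2)\big(\tfrac12E_\psi-|H||A|\big)\le|\nabla\psi|^2\le E_\psi .
\end{equation}
If $\psi\equiv0$, then $E_\psi=|H|^2$.
\end{lemma}

\begin{proof}
Let $\omega=\Omega_1+\Omega_2$ and $s=\sin(a-b)$. By \eqref{forms},
$\omega_{12}=\omega_{34}=\vartheta$, $\omega_{14}=-\omega_{32}=s$ and
$\omega_{13}=\omega_{24}=0$. Define $X,Y\in\R^2$ and $E_\vartheta$ by
$$X_k=A^4_{k2}-A^3_{k1},\qquad Y_k=A^4_{k1}+A^3_{k2},\qquad
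E_\vartheta=|X|^2+|Y|^2 .$$
Thus $E_\vartheta=|A|^2-2\sum_k(A^3_{k1}A^4_{k2}-A^4_{k1}A^3_{k2})$. As
$\omega$ is parallel, summing over $k$ in the last line,
\begin{align*}
\nabla_k\vartheta&=\omega(A_{k1},e_2)+\omega(e_1,A_{k2})=sX_k,\\
\dt\vartheta&=\omega(\nabla_1H,e_2)+\omega(e_1,\nabla_2H),\\
\Delta\vartheta&=\omega(\nabla_kA_{k1},e_2)+\omega(e_1,\nabla_kA_{k2})
-|A|^2\vartheta+2\omega(A_{k1},A_{k2}).
\end{align*}
The Codazzi equation gives
$\sum_k\nabla_kA_{ki}=\nabla_iH-\sum_{k,\alpha}\rk_{kik\alpha}e_\alpha$. Hence,
by \eqref{forms},
$$L\vartheta=E_\vartheta\vartheta+s(\rk_{1214}-\rk_{1232})
=E_\vartheta\vartheta+s^2(\sigma_Mu_1+\sigma_Nu_2),$$
and $s^2=1-\vartheta^2$. Reversing the orientation of $N$ changes the signs of
$u_2$ and of $E_\vartheta-|A|^2$. This gives the equation for $\varphi$ and
shows that $E_\psi\le2|A|^2$.

The remaining claims follow from $|\nabla\vartheta|^2=(1-\vartheta^2)|X|^2$ and
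$$Y-(-X_2,X_1)=(H^4,H^3).$$
Indeed, this identity gives $|H|\le|X|+|Y|\le\sqrt{2E_\vartheta}\le2|A|$. It
also gives $|Y|-|X|\le|H|$, so that
$E_\vartheta-2|X|^2=|Y|^2-|X|^2\le2|H||A|$. Finally, if $\vartheta\equiv0$,
then $X=0$ and $|Y|=|H|$. The case $\psi=\varphi$ is symmetric.
\end{proof}

\subsection{Estimating the Jacobians}
From now on, except in Section~\ref{sec5}, we assume the hypotheses of
Theorem~\ref{thma}. In category (I) the map $f$ is a local diffeomorphism, so
$N$ is compact, and we orient $N$ so that $\Jac f=1$.

\begin{lemma}\label{pres}
On $[0,T)$ the flow consists of graphs of area decreasing maps, and
$L\psi\ge-C\psi$ for $\psi\in\{\varphi,\vartheta\}$. In category {\rm(I)},
$\varphi\equiv0$ and $\vartheta>0$. In category {\rm(II)},
$\varphi,\vartheta>0$ for $t>0$.
\end{lemma}

\begin{proof}
While the flow is graphical, both equations of Lemma~\ref{evol} read
$$L\psi=\big(E_\psi+\sigma_N(1-\psi^2)\big)\psi
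+(\sigma_M-\sigma_N)(1-\psi^2)u_1 .$$
The last term is non-negative. So $\psi\ge0$ is preserved, and
$L\psi\ge-C\psi$. It follows that
$u_1=\frac12(\varphi+\vartheta)\ge ce^{-Ct}$. The projection to $M$ therefore
remains a local diffeomorphism of degree one, and the flow remains graphical.

In category (I) the last term vanishes, so $\varphi\equiv0$ and
$\vartheta=2u_1>0$. Conversely, suppose that $\psi$ has a zero at a time
$t_0>0$. By the strong maximum principle, $\psi\equiv0$ on $[0,t_0]$. Then $f$
is area preserving, hence onto, and the equation gives
$\sigma_M=\sigma_N\circ f$. As $\sigma_M\ge\sigma\ge\sigma_N$, the data belong
to category (I).
\end{proof}

In category (II) we restart the flow at a small positive time, and so assume
that $f$ is strictly area decreasing. Define
$$h=\sqrt{\varphi\vartheta}=\sqrt{u_1^2-u_2^2}\le u_1,\qquad
P=|A|^2+\sigma_Mq .$$

\begin{lemma}\label{super}
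In category {\rm(II)}, $Lh\ge Ph$.
\end{lemma}

\begin{proof}
By concavity of the geometric mean and Lemma~\ref{evol},
$$\frac{2Lh}{h}\ge\frac{L\varphi}{\varphi}+\frac{L\vartheta}{\vartheta}
=2P+(\sigma_M-\sigma_N)\,u_2
\Big(\frac{1-\varphi^2}{\varphi}-\frac{1-\vartheta^2}{\vartheta}\Big).$$
The last bracket has the sign of $\vartheta-\varphi=2u_2$.
\end{proof}

\section{A priori estimates for the mean curvature}

\subsection{The linearized flow}
Let $F^r$ be a smooth one-parameter family of mean curvature flows, and call
$V=(\partial_rF^r)^\perp$ its \emph{variation field}. Translation in time gives
the example $V=H$. The first variation of $H$ is the Jacobi operator, so
differentiating $\dt F^r=H$ in $r$ yields
$$\nabla_{\dt}V=\Delta V+\sum_{i,j}\langle A_{ij},V\rangle A_{ij}
+\sum_{i,\alpha}\rk(V,e_i,e_\alpha,e_i)e_\alpha .$$
Here the tangential part $Z$ of $\partial_rF^r$ adds $\nabla_ZH$ to both sides
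and drops out. Consequently,
\begin{equation}\label{V0}
L|V|^2\le-2|\nabla V|^2+2|A|^2|V|^2+2\sum_i\rk(V,e_i,V,e_i).
\end{equation}
By $\sigma_N\le\sigma_M$, \eqref{forms} and \eqref{q}, the last sum is at most
$\sigma_M\sum_{i,j}\Omega_j(V,e_i)^2=\sigma_Mq|V|^2$. Thus
\begin{equation}\label{V}
L|V|^2\le-2|\nabla V|^2+2P|V|^2 .
\end{equation}

\begin{lemma}\label{mono}
In category {\rm(II)}, $\max_M|V|/h$ is non-increasing in time for every
variation field $V$.
\end{lemma}

\begin{proof}
By \eqref{V}, \eqref{quot} and Lemma~\ref{super}, the function $|V|^2/h$ is a
subsolution of $L-P$, while $h$ is a supersolution. So every inequality
$|V|^2/h\le Ch$ is preserved.
\end{proof}

\subsection{The bound for the mean curvature}

\begin{theorem}\label{mean}
In both categories $H$ is uniformly bounded on $[0,T)$.
\end{theorem}

\begin{proof}
In category (II), apply Lemma~\ref{mono} to $V=H$ and use $h\le1$.

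In category (I), Lemma~\ref{evol} gives $E_\varphi=|H|^2$, and therefore
\begin{equation}\label{lag}
L\vartheta=\big(E_\vartheta+\sigma(1-\vartheta^2)\big)\vartheta,\qquad
2P=|H|^2+\sigma+L\vartheta/\vartheta .
\end{equation}
For a constant $0\le\varepsilon\le\frac12\inf\vartheta$ put
$Q=|H|^2/(\vartheta-\varepsilon)\ge|H|^2$. By \eqref{V} and \eqref{quot},
\begin{equation}\label{Q}
\begin{aligned}
LQ&\le\Big(|H|^2+\sigma-\frac{\varepsilon}{\vartheta-\varepsilon}
\big(E_\vartheta+\sigma(1-\vartheta^2)\big)\Big)Q\\
&\le\Big(\big(1-\frac\varepsilon2\big)|H|^2+|\sigma|\Big)Q,
\end{aligned}
\end{equation}
since $\varepsilon\le\varepsilon/(\vartheta-\varepsilon)\le1$ and
$E_\vartheta\ge\frac12|H|^2$. Integrating the first line with $\varepsilon=0$
gives
\begin{equation}\label{wang}
\int\frac{|H|^2}{\vartheta}\,d\mu\le Ce^{\sigma t}.
\end{equation}

Now fix $\varepsilon=\frac12\inf\vartheta$, the infimum being over
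$M\times[0,T)$, and let $p=1+\varepsilon/2$. If $\varepsilon=0$, then
\eqref{lag} forces $T=\infty$ and $\sigma<0$, so $\int Q\,d\mu\to0$ by
\eqref{wang}. If $\varepsilon>0$, then \eqref{Q}, the inequality
$|H|^2\ge\varepsilon Q$ and the area bound give
$$\frac d{dt}\int Q^pd\mu\le
\int\Big(2|\sigma|-\frac{\varepsilon^2}{4}|H|^2\Big)Q^pd\mu
\le C-\int Q^pd\mu,$$
so $\int Q^pd\mu$ is bounded.

Suppose that $Q$ is unbounded. Then there are points $(x_0,t_0)$ with
$t_0\to T$ and
$$m:=Q(x_0,t_0)=\max_{M\times[0,t_0]}Q\to\infty .$$
For large $m$, \eqref{Q} gives $LQ^p\le4mQ^p$ on $[0,t_0]$. Embed the compact
manifold $M\times N$ isometrically in some $\R^n$. The Euclidean mean curvature
vector $\bar H$ of the surfaces differs from $H$ by a bounded normal vector.
With $\tau=t_0-t$ and $x=F-F(x_0,t_0)$, put
$K=(4\pi\tau)^{-1}e^{-|x|^2/4\tau}$ and $\zeta=x^\perp/2\tau$. Huisken's
monotonicity formula (\cite{Hu}, \cite[Section 5]{W1}) states that, for
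$v\ge0$,
\begin{align*}
\frac d{dt}\int vK\,d\mu
&=\int\big(Lv-\langle\zeta+H,\zeta+\bar H\rangle v\big)K\,d\mu\\
&\le\int\big(Lv+\tfrac14|H-\bar H|^2v\big)K\,d\mu .
\end{align*}
Take $v=Q^p$ and integrate over $[t_0-1/m,t_0)$. As
$\int vK\,d\mu\to v(x_0,t_0)$ for $t\to t_0$, we obtain
$$m^{p-1}\le C\int Q^p\,d\mu\,\Big|_{t=t_0-1/m}.$$
If $\varepsilon>0$, the left side tends to infinity and the right side is
bounded. If $\varepsilon=0$, the left side is $1$ and the right side tends to
zero. Both are impossible.
\end{proof}

\section{Proof of Theorem B}\label{sec5}

Here constants may depend on $\sup|H|$. Put $z=1+|\nabla H|$.

\subsection{A bounded supersolution}
Let $w=\log(1+\varphi)+\log(1+\vartheta)$, so that $0\le w\le\log4$. For
$\psi\in\{\varphi,\vartheta\}$, Lemma~\ref{evol} gives
\begin{align*}
L\log(1+\psi)&=\frac{L\psi}{1+\psi}+\frac{|\nabla\psi|^2}{(1+\psi)^2}\\
&\ge\frac{\psi E_\psi+(1-\psi)\big(\frac12E_\psi-|H||A|\big)}{1+\psi}-C\\
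&\ge\tfrac12E_\psi-|H||A|-C .
\end{align*}
Adding the two inequalities, and using \eqref{grad} once more, we find
\begin{equation}\label{w}
Lw\ge\tfrac12|A|^2-C,\qquad|\nabla w|\le2|A| .
\end{equation}

\subsection{A refined Kato inequality}
At a point where $A\ne0$, let $y=|\nabla|A||$. We claim that
\begin{equation}\label{kato}
|\nabla A|^2\ge2y^2-Cyz .
\end{equation}
Choose an orthonormal tangent basis with $\nabla|A|=ye_1$, so that
$|\nabla_1A|\ge y$. Write $\approx$ for equality up to an error of size at most
$Cz$. The Codazzi equation and $A_{11}+A_{22}=H$ give
$$\nabla_1A_{11}\approx-\nabla_1A_{22}\approx-\nabla_2A_{12},\qquad
\nabla_2A_{22}\approx-\nabla_2A_{11}\approx-\nabla_1A_{12}.$$
Therefore
$$|\nabla_1A|\approx\big(2|\nabla_1A_{11}|^2+2|\nabla_2A_{22}|^2\big)^{1/2}
\approx|\nabla_2A| .$$
So $|\nabla_2A|\ge y-Cz$, and
$|\nabla_2A|^2\ge2y|\nabla_2A|-y^2\ge y^2-2Cyz$. This proves \eqref{kato}.

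\subsection{The maximum principle}
Where $|A|\ge1$, we get from (F2), \eqref{kato} and \eqref{V0} that
\begin{gather*}
L\log|A|^2=\frac{L|A|^2+4y^2}{|A|^2}\le\frac{Cyz}{|A|^2}+C|A|^2,\\
L|H|^2\le-z^2+C|A|^2 .
\end{gather*}
For a constant $k\ge1$ to be chosen, let
$$G=\log|A|^2+|H|^2-kw .$$
Since $H$ and $w$ are bounded, it suffices to bound $|A|$, independently of
$t_0<T$, at a point where $G$ attains its maximum over $M\times[0,t_0]$. We may
assume that $t>0$ and $|A|\ge1$ there. From $\nabla G=0$ and \eqref{w} we get
$y/|A|\le Cz+k|A|$. Hence, with a constant $C_0$ independent of $k$,
$$0\le LG\le\Big(\frac{C_0}{|A|}-1\Big)z^2+C_0kz
+\Big(C_0-\frac k2\Big)|A|^2+C_0k .$$
Choose $k=2C_0+2$. Then either $|A|\le2C_0$, or
$$|A|^2\le-\tfrac12z^2+C_0kz+C_0k\le\tfrac12C_0^2k^2+C_0k .$$
This proves Theorem~\ref{thmb}.\qed

\section{Proof of Theorem A}

By Lemma~\ref{pres}, Theorem~\ref{mean}, Theorem~\ref{thmb} and (F3), the flow
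exists for all time, and $A$ and its derivatives are uniformly bounded. It
remains to study the limit $t\to\infty$.

\subsection{Uniform estimates for the maps}

\begin{lemma}\label{lower}
We have $\vartheta\ge c$, and in category {\rm(II)} also $\varphi\ge c$.
\end{lemma}

\begin{proof}
Let $\psi$ be one of these functions. The number
$\int\psi\,d\mu=\int F^*(\Omega_1\pm\Omega_2)$ is positive and independent of
$t$. Given $t_1\ge0$, solve $Lv=0$ on $[t_1,t_1+1]$ with $v=\psi$ at time
$t_1$. Then $0<v\le1$, and $\psi\ge cv$ by Lemma~\ref{pres}. Since
$\frac d{dt}\int v\,d\mu=-\int|H|^2v\,d\mu$ and both $H$ and the area are
bounded, $\max v\ge c$ at time $t_1+1$.

We now use Hamilton's gradient estimate \cite{Ham}. As $\dt g$ and the
curvature of $g$ are bounded, Bochner's formula gives
$L|\nabla v|^2\le-2|\nabla^2v|^2+C_1|\nabla v|^2$. By \eqref{quot}, the
function $B=|\nabla v|^2/v$ satisfies $LB\le C_1B$. Moreover,
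$L(v\log v)=-B$. The function $\chi=(t-t_1)/(1+C_1(t-t_1))$ satisfies
$\chi'+C_1\chi\le1$. So $\chi B+v\log v$ is a subsolution of $L$, and it is
non-positive at time $t_1$. At time $t_1+1$ we conclude that
$|\nabla\log v|^2\le-C\log v$, and hence $|\nabla\sqrt{1-\log v}\,|\le C$.

Since $A$ is bounded, the surfaces are locally graphs over discs of a fixed
radius in their tangent planes. So intrinsic unit balls have area at least $c$,
and the area bound gives a diameter bound. Therefore $\min v\ge c$ at time
$t_1+1$.
\end{proof}

Thus $u_1\ge c$, and $df_t$ is uniformly bounded. By \eqref{proj} and
induction, so is each of its covariant derivatives. The same holds for the time
derivatives, because $(0\oplus\dt f_t)^\perp=H$, that is,
\begin{equation}\label{nonpar}
\dt f_t=\operatorname{tr}_g\nabla df_t,\qquad|\dt f_t|\le C|H| .
\end{equation}
In particular, uniform convergence of $f_t$ implies smooth convergence.

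Viewed on $M\times[0,\infty)$ through the graphs, $|H|^2$ and $P$ are bounded
Lipschitz functions. If $v\ge0$ is any such function, integration over a
space-time ball of radius $c\max_Mv(\cdot,t)$ shows that
\begin{equation}\label{lip}
\max_Mv(\cdot,t)^4\le C\int_t^\infty\!\!\int v\,d\mu\,dt' .
\end{equation}
Hence $H\to0$ uniformly. By the Arzel\`a-Ascoli theorem, if $t_j\to\infty$ and
the sets $f_{t_j}(M)$ stay bounded in $N$, then a subsequence of $f_{t_j}$
converges smoothly to a minimal map $f_\infty$.

\subsection{Category (I)}
If $\sigma<0$, then $\int|H|^2d\mu$ decays exponentially by \eqref{wang}. If
$\sigma>0$, then \eqref{lag} gives $L(1-\vartheta)\le-c(1-\vartheta)$. As
$\int\vartheta\,d\mu$ is constant,
$$\int_t^\infty\!\!\int|H|^2d\mu\,dt'\le\int(1-\vartheta)\,d\mu\le Ce^{-ct}.$$
In both cases $\dt f_t$ decays exponentially by \eqref{lip} and
\eqref{nonpar}, so $f_t$ converges.

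If $\sigma=0$, then $M$ and $N$ are flat tori. Lift $f_t$ to $\Lambda+v_t$,
with $\Lambda$ a fixed linear map and $v_t$ periodic. By \eqref{nonpar}, each
component of $v_t$ solves $\dt v=g^{ij}\partial_i\partial_jv$, so its maximum
is non-increasing and its minimum is non-decreasing. A subsequential limit
solves $g^{ij}\partial_i\partial_jv=0$ on the torus and is therefore constant.
Hence $v_t$ converges to that constant.

In all cases the limit is minimal and has $\varphi=0$, which is the Lagrangian
condition. This proves (I).

\subsection{Category (II)}
Here $c\le h\le1$. If $\sigma\ge0$, then $P\ge|A|^2+\sigma u_1^2|df_t|^2$, and
Lemma~\ref{super} gives
$$\frac d{dt}\int h\,d\mu\ge c\int P\,d\mu-\int|H|^2d\mu .$$
So $P$ is integrable over space-time, and $P\to0$ uniformly by \eqref{lip}.
Thus $A\to0$ if $\sigma\ge0$, and $df_t\to0$ if $\sigma>0$. This identifies the
limits in (a) and (b). Their existence follows from the next two lemmas.

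\begin{lemma}\label{conv}
If the sets $f_t(M)$ stay bounded in $N$, then $f_t$ converges smoothly to a
strictly area decreasing minimal map.
\end{lemma}

\begin{proof}
Let $f_{t_j}\to f_\infty$ smoothly. The limit is minimal and has $h\ge c$. Put
$\delta_j=\max_Md_N(f_{t_j},f_\infty)$. For large $j$, join $f^0=f_\infty$ to
$f^1=f_{t_j}$ by the maps $f^r$, $0\le r\le1$, that interpolate along shortest
geodesics. They are $C^1$-close to $f_\infty$. So they are strictly area
decreasing with $h\ge c/2$, and $|\partial_rf^r|\le\delta_j$.

Their flows $f^r_t$ exist for all time, as we have shown, and have variation
field $V=(0\oplus\partial_rf^r_t)^\perp$. By \eqref{proj}, $h\le u_1$ and
Lemma~\ref{mono},
$$|\partial_rf^r_t|\le\frac{|V|}{h}\le\max_{t=0}\frac{|V|}{h}
\le\frac{2\delta_j}{c}.$$
Now $f^0_t=f_\infty$ and $f^1_t=f_{t_j+t}$. Integrating in $r$ gives
$d_N(f_{t_j+t},f_\infty)\le2\delta_j/c$ for all $t\ge0$, and $\delta_j\to0$.
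\end{proof}

\begin{lemma}\label{bdd}
The sets $f_t(M)$ stay bounded if $\sigma\ne0$, and also if $\sigma=0$ and $f$
is homotopic to a totally geodesic map.
\end{lemma}

\begin{proof}
If $D$ is a convex function on the ambient space, then along the flow
$LD=-\operatorname{tr}_g\operatorname{Hess}D\le0$, so $\max D$ does not
increase.

\smallskip
{\bf Case 1:} $\sigma>0$. By bounded geometry, there is $r_0>0$ such that
$D=d_N(y,\cdot)^2$ is convex on the ball $B(y,2r_0)$ for every $y\in N$. Since
$df_t\to0$, some $f_t(M)$ lies in a ball $B(y,r_0)$, and the images then stay
there.

\smallskip
In the other cases the universal cover $\tilde N$ is a Hadamard surface. Lift
the homotopy $f_t$ to maps $\tilde f_t:\tilde M\to\tilde N$, equivariant for a
fixed homomorphism $f_*:\pi_1(M)\to\pi_1(N)$.

\smallskip
{\bf Case 2:} $\sigma\le0$ and $f$ is homotopic to a totally geodesic map
$\phi$. Lift $\phi$ with the same equivariance. By \eqref{proj}, $\tilde\phi$
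maps geodesics to geodesics, so $D(x,y)=d(\tilde\phi(x),y)^2$ is convex on
$\tilde M\times\tilde N$. Its restriction to the lifted graphs descends to $M$.
Hence $f_t$ stays at bounded distance from $\phi$.

\smallskip
{\bf Case 3:} $\sigma<0$. If $f_*$ is trivial, then $f$ is null-homotopic and
Case 2 applies. Otherwise pick $\gamma\ne1$ in the image of $f_*$, fix
$x\in\tilde M$, and put $y_t=\tilde f_t(x)$. The gradient bound gives a
constant $\ell$ with $d(y_t,\gamma y_t)\le\ell$ for all $t$. It suffices to
bound the distance $R$ from the orbit $O=\{\gamma^jy_0:j\in\mathbb Z\}$ to
$y_t$.

Let $\alpha:[0,R]\to\tilde N$ be a unit speed geodesic realizing this distance,
so that $d(O,\alpha(s))=s$. Corresponding endpoints of $\alpha$ and
$\gamma\alpha$ are at most $\ell$ apart. Divide the quadrilateral they span
into two triangles, and compare each with the plane of curvature $\sigma<0$.
This shows that $\gamma\alpha(R/2)$ lies within $\delta$ of some point
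$\alpha(s)$, where $\delta=\delta(R,\ell,\sigma)\to0$ as $R\to\infty$. The
function $d(O,\cdot)$ is $\gamma$-invariant and $1$-Lipschitz, so
$|s-R/2|\le\delta$. Thus $\gamma$ moves $\alpha(R/2)$ by at most $2\delta$, and
the injectivity radius of $N$ is at most $\delta$. Hence $R$ is bounded.
\end{proof}

Lemmas~\ref{conv} and~\ref{bdd} give the convergence asserted in (a), (b) and
(c). Finally, let $\sigma=0$ and suppose that the homotopy class of $f$
contains no totally geodesic map. Then $f$ is not null-homotopic, and $N$ is
non-compact, since otherwise Lemma~\ref{conv} would produce such a map. As
$\tilde N$ is contractible, $M$ is not a sphere. By $\sigma_M\ge0$ and the
Gauss-Bonnet formula, $M$ is a flat torus. This completes the proof of
Theorem~\ref{thma}.\qed

\begin{thebibliography}{STW}

\bibitem[ASS]{ASS} R. Assimos, A. Savas-Halilaj and K. Smoczyk,
\emph{Graphical mean curvature flow with bounded bi-Ricci curvature},
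arXiv:2201.05523.

\bibitem[EH]{EH} K. Ecker and G. Huisken, \emph{Interior estimates for
hypersurfaces moving by mean curvature}, Invent. Math. \textbf{105} (1991),
547--569.

\bibitem[Ham]{Ham} R. S. Hamilton, \emph{A matrix Harnack estimate for the heat
equation}, Comm. Anal. Geom. \textbf{1} (1993), 113--126.

\bibitem[Har]{Har} P. Hartman, \emph{On homotopic harmonic maps}, Canad. J.
Math. \textbf{19} (1967), 673--687.

\bibitem[Hu]{Hu} G. Huisken, \emph{Asymptotic behavior for singularities of the
mean curvature flow}, J. Differential Geom. \textbf{31} (1990), 285--299.

\bibitem[L]{L} P.-H. Lee, \emph{Deforming area-preserving maps between surfaces
by mean curvature flow coupled with Ricci flow}, arXiv:2609.19724.

\bibitem[SS]{SS} A. Savas-Halilaj and K. Smoczyk, \emph{Mean curvature flow of
area decreasing maps between Riemann surfaces}, Ann. Global Anal. Geom.
\textbf{53} (2018), 11--37. Statements are quoted from arXiv:1602.07595v1.

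\bibitem[SSY]{SSY} R. Schoen, L. Simon and S.-T. Yau, \emph{Curvature estimates
for minimal hypersurfaces}, Acta Math. \textbf{134} (1975), 275--288.

\bibitem[Si]{Si} L. Simon, \emph{Asymptotics for a class of nonlinear evolution
equations, with applications to geometric problems}, Ann. of Math. (2)
\textbf{118} (1983), 525--571.

\bibitem[Sm1]{Sm1} K. Smoczyk, \emph{Angle theorems for the Lagrangian mean
curvature flow}, Math. Z. \textbf{240} (2002), 849--883.

\bibitem[Sm2]{Sm2} K. Smoczyk, \emph{Mean curvature flow in higher codimension:
introduction and survey}, in: Global Differential Geometry, Springer, 2012,
231--274.

\bibitem[STW]{STW} K. Smoczyk, M.-P. Tsui and M.-T. Wang, \emph{Curvature decay
estimates of graphical mean curvature flow in higher codimensions}, Trans.
Amer. Math. Soc. \textbf{368} (2016), 7763--7775.

\bibitem[W1]{W1} M.-T. Wang, \emph{Mean curvature flow of surfaces in Einstein
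four-manifolds}, J. Differential Geom. \textbf{57} (2001), 301--338.

\bibitem[W2]{W2} M.-T. Wang, \emph{Deforming area preserving diffeomorphism of
surfaces by mean curvature flow}, Math. Res. Lett. \textbf{8} (2001), 651--661.

\bibitem[W3]{W3} M.-T. Wang, \emph{A convergence result of the Lagrangian mean
curvature flow}, arXiv:math/0508354.

\end{thebibliography}

\end{document}
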